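\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathsf{F}}
\newcommand{\LC}{\mathcal{C}}
\newcommand{\LD}{\mathcal{D}}

\begin{document}
\title{Convergence of the Critical Three-State Potts Interfaces\\ to a Pair of SLE$_{10/3}$ Flow Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

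\begin{abstract}
We study the critical three-state Potts model on the square lattice in a Jordan domain with Dobrushin boundary condition: red on one arc and blue on the other. We prove that the boundaries of the red cluster and of the blue cluster converge jointly to two curves which touch each other. The first is $\SLE_{10/3}(0;2/3)$ and, given the first, the second is $\SLE_{10/3}(-4/3;0)$. Their intersection has dimension $19/20$, the value predicted by Dubail, Jacobsen and Saleur. No observable for the spin model is needed. We combine the recent convergence theorem for the random-cluster model and the theory of CLE percolation with a monotone resampling argument and a cancellation rule for random conformal maps.
\end{abstract}

\section{Introduction}
The Potts model extends the Ising model from two colours to $q$ colours. For $q=2$, the critical interface created by Dobrushin boundary condition converges to $\SLE_3$ \cite{CDCHKS}. For $q=3$, the same boundary condition, red on one arc and blue on the other, does not create a single curve. Green clusters slip in between, and the wall keeps splitting and recombining. It has two sides: the boundary $\gamma^L$ of the red cluster and the boundary $\gamma^R$ of the blue cluster. Gamsa and Cardy \cite{GC} studied this wall numerically. Dubail, Jacobsen and Saleur \cite{DJS}, who call it a thin wall, predicted its critical exponents. In this paper, we find its scaling limit.

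Our starting point is the method of Wu \cite{Wu}: a pair of interfaces is identified by the conditional law of each one given the other, so that it is enough to know the limit of a single interface. This does not apply directly to $(\gamma^L;\gamma^R)$. Given $\gamma^L$, the spins along its right side are only known not to be red, and we have no convergence theorem for such a boundary condition. We get around this in two steps. First, we apply resampling to the two boundary clusters of the random-cluster representation, whose conditional laws are of Dobrushin type. Second, we prove a converse to the resampling characterization. Instead of deducing the marginal laws from the conditional laws, we deduce a conditional law from the two marginal laws, knowing only that it is conformally invariant.

We begin in the continuum. Fix $\kappa\in(2,4)$, set $\kappa'=16/\kappa$, and fix a Jordan domain $\Omega$ with boundary points $a,b$. Denote by $\Fl(w_0,\dots,w_n)$ the law of $n$ ordered flow lines of the Gaussian free field from $a$ to $b$, whose $n+1$ gaps have weights $w_0,\dots,w_n$; see Section \ref{subsec::flow}. In particular, $\Fl(w_0,w_1)$ is $\SLE_\kappa(w_0-2;w_1-2)$.

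Sample $(\zeta^L;\zeta^R)$ from $\Fl(\kappa/2,\kappa-2,\kappa/2)$. These curves touch each other, and we call the components of the region between them \emph{beads}. In each bead, sample an independent $\CLE_{\kappa'}$, and give the loops independent marks, uniform on $[0,1]$. For $r\in(0,1)$, let $\gamma_r$ be the interface from $a$ to $b$ which has the chains of loops with marks less than $r$ attached to $\zeta^L$ on its left; see Section \ref{subsec::cle}. Define the increasing function $w(r)\in(0,\kappa-2)$ by
\begin{equation}\label{eqn::w}
\frac{\sin(\pi w/2)}{\sin(\pi(\kappa-2-w)/2)}=\frac{r}{1-r}.
\end{equation}

\begin{theorem}\label{thm::fan}
Fix $\kappa\in(2,4)$ and $0<r_1<\dots<r_n<1$. The joint law of $(\gamma_{r_1};\dots;\gamma_{r_n})$ is
\[\Fl\big(\kappa/2+w(r_1),\ w(r_2)-w(r_1),\ \dots,\ w(r_n)-w(r_{n-1}),\ 3\kappa/2-2-w(r_n)\big).\]
\end{theorem}

\begin{theorem}\label{thm::potts}
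Let discrete domains $(\Omega_\delta;a_\delta,b_\delta)$ on $\delta\Z^2$ approximate a bounded Jordan domain $(\Omega;a,b)$, with uniform convergence of the two boundary arcs. Consider the critical three-state Potts model in $\Omega_\delta$, red on the left arc and blue on the right arc. Let $\gamma^L_\delta$ be the right boundary of the red cluster of the left arc, and $\gamma^R_\delta$ the left boundary of the blue cluster of the right arc. As $\delta\to0$, the pair $(\gamma^L_\delta;\gamma^R_\delta)$ converges weakly, for the uniform metric on curves, to a pair $(\gamma^L;\gamma^R)$ with law
\[\Fl(2,\,2/3,\,2),\qquad \kappa=10/3.\]
That is, $\gamma^L$ is $\SLE_{10/3}(0;2/3)$ and, given $\gamma^L$, the curve $\gamma^R$ is $\SLE_{10/3}(-4/3;0)$ in the domain to the right of $\gamma^L$. The same holds with left and right exchanged.
\end{theorem}

\begin{corollary}\label{cor::dim}
The set $\gamma^L\cap\gamma^R$ has Hausdorff dimension $19/20$ almost surely.
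\end{corollary}

This is the value $2-2h_{2,4}$ given by the prediction of \cite{DJS} for two thin walls, where $h_{r,s}=((6r-5s)^2-1)/120$. The resampling step in the proof of Theorem \ref{thm::potts} is the following statement.

\begin{proposition}\label{prop::fk}
In the setting of Theorem \ref{thm::potts}, let $\zeta^L_\delta$ and $\zeta^R_\delta$ be the frontiers of the two boundary clusters in the random-cluster representation. The pair $(\zeta^L_\delta;\zeta^R_\delta)$ converges weakly, for the Hausdorff metric, to $\Fl(5/3,4/3,5/3)$ with $\kappa=10/3$.
\end{proposition}

We close the introduction with three comments.
\begin{itemize}
\item For $\kappa=3$ and $r=1/2$, Theorem \ref{thm::fan} gives $\Fl(2,2)=\SLE_3$, the Ising interface. For $\kappa=10/3$ and $\rho=2/3$, the weight $(\rho+2)(\rho+6-\kappa)/(4\kappa)$ equals $2/3$, the conformal weight expected for a change between two fixed colours.
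\item Our lattice results use the convergence of the random-cluster model, proved in the 2026 preprints \cite{OAI}, as a black box (Theorem \ref{thm::input}). Theorem \ref{thm::fan} does not use it.
\item We do not treat the boundary condition ``red against not red'', for which \cite{GC} conjectures ordinary $\SLE_{10/3}$, nor the remaining exponents of \cite{DJS}.
\end{itemize}

\noindent\textbf{Outline and relation to previous work.}
Section \ref{sec::pre} recalls flow lines and CLE percolation. We prove Theorem \ref{thm::fan} in Section \ref{sec::fan}, Proposition \ref{prop::fk} in Section \ref{sec::fk}, and Theorem \ref{thm::potts} in Section \ref{sec::potts}.

Miller, Sheffield and Werner \cite{MSW17,MSW21} found the law of one interface in a CLE with two colours. K\"ohler-Schindler and Lehmkuehler \cite{KSL} proved that it is the limit of the two-colour (fuzzy Potts) interface with free boundary condition, assuming convergence of the random-cluster loops in Jordan domains. We take from \cite{KSL} the idea of trapping a spin interface between finite chains of clusters. Theorem \ref{thm::potts} goes beyond these works in that it identifies the joint law for three colours, and it handles fixed boundary colours, which force a singular conditioning at $a$ and $b$. For the four-state model, see \cite{ADHLM}.

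Characterization by resampling goes back to \cite{IG2}, and was applied to lattice models in \cite{Wu,BPW}. Proposition \ref{prop::fk} is a relative of \cite[Proposition 1.5]{Wu}. Our curves touch and share their end points, and we replace the coupling of two resampling chains by an ordering. The monotone chain on pairs of clusters comes from van den Berg, H\"aggstr\"om and Kahn \cite{BHK}.

\section{Preliminaries}\label{sec::pre}
\subsection{Curves}
A \emph{Dobrushin domain} $(\Omega;a,b)$ is a bounded Jordan domain with two distinct boundary points. They split $\partial\Omega$ into a left arc and a right arc, as seen from $a$. Curves are compared in the uniform metric modulo reparameterization, unless we specify the Hausdorff metric. By Rad\'o's theorem, uniform convergence of Jordan boundaries implies uniform convergence of Riemann maps. Hence a conformally invariant law on curves is continuous in $(\Omega;a,b)$.

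Let $\zeta$ be a simple curve from $a$ to $b$ in $\ov\Omega$. A point of $\ov\Omega\setminus\zeta$ is \emph{strictly left} (resp. \emph{strictly right}) of $\zeta$ if it is joined to the left (resp. right) arc in $\ov\Omega\setminus\zeta$. A set is \emph{left} of $\zeta$ if none of its points is strictly right of $\zeta$, and symmetrically. These last two relations pass to limits.

\begin{lemma}\label{lem::squeeze}
Let $Z\subset\ov\Omega$ be a random compact connected set containing $a$ and $b$. Let $\zeta^-,\zeta^+$ be random simple curves from $a$ to $b$ with the same law. If $Z$ is almost surely right of $\zeta^-$ and left of $\zeta^+$, then $Z=\zeta^-=\zeta^+$ almost surely.
\end{lemma}
\begin{proof}
No point is both strictly left of $\zeta^-$ and strictly right of $\zeta^+$: otherwise a path from the left arc to the right arc would avoid $Z$. So the closed region left of $\zeta^-$ is contained in the closed region left of $\zeta^+$. The two regions meet any given disc with the same probability, hence they coincide. Then $Z$ is a connected subset of the arc $\zeta^-=\zeta^+$ containing its end points.
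\end{proof}

\subsection{Flow lines}\label{subsec::flow}
Fix $\kappa\in(2,4)$ and $w_0,\dots,w_n>0$. Flow lines of one Gaussian free field, with suitable angles and boundary data, give a conformally invariant law $\Fl(w_0,\dots,w_n)$ on $n$ simple non-crossing curves from $a$ to $b$, listed from left to right. We use the following properties from \cite{IG1,IG2}.
\begin{itemize}
\item[(F1)] $\Fl(w_0,w_1)$ is $\SLE_\kappa(w_0-2;w_1-2)$ with force points $(a_-;a_+)$. Forgetting a curve adds the two adjacent weights.
\item[(F2)] Condition on some of the curves. In each component of the complement, the remaining curves have the law $\Fl$ with the corresponding weights, from the first point of the component to its last point. Different components are independent.
\item[(F3)] The two sides of a gap of weight at least $\kappa/2$ meet only at $a$ and $b$. If the weight is less than $\kappa/2$, they meet at other points, which accumulate at $a$ and at $b$.
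\item[(F4)] The right boundary of chordal $\SLE_{\kappa'}$ has law $\Fl(\kappa/2,\kappa-2)$.
\end{itemize}
By \cite[Theorem 1.5]{MW}, two flow lines separated by a gap of weight $\rho+2<\kappa/2$ intersect, inside the domain, in a set of dimension
\begin{equation}\label{eqn::dim}
2-\frac{1}{2\kappa}\Big(\rho+\frac\kappa2+2\Big)\Big(\rho-\frac\kappa2+6\Big).
\end{equation}

\subsection{CLE percolation}\label{subsec::cle}
By $\CLE_{\kappa'}$ in a domain we mean the non-nested ensemble. In a Jordan domain it has finitely many loops above any given diameter. The loops are nowhere dense and trace no boundary arc. Distinct loops surround disjoint non-empty open sets, where ``surround'' refers to non-zero winding number.

Let $(D;a,b)$ be a Dobrushin domain, and give the loops of a $\CLE_{\kappa'}$ in $D$ independent uniform marks. A \emph{chain} attached to an arc is a finite sequence of loops in which the first touches the arc and each of the others touches the preceding one.

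\begin{theorem}\label{thm::msw}\cite{MSW17,MSW21,KSL}.
For $r\in(0,1)$ there is almost surely a simple curve $\gamma_r$ from $a$ to $b$ in $\ov D$ with the following properties.
\begin{enumerate}
\item It is the right boundary of the closure of the union of the left arc and the attached chains with marks less than $r$. It is also the left boundary of the corresponding set for the right arc and marks greater than $r$. Its law is $\Fl(w(r),\kappa-2-w(r))$.
\item For every $\eps>0$, the $\eps$-neighbourhood of $\gamma_r$ contains a path from $a$ to $b$ lying in the union of the left arc and finitely many loops with marks less than $r$. The same holds for the right arc and marks greater than $r$.
\item Each loop lies in the closure of one component of $D\setminus\gamma_r$. Given $\gamma_r$, the marked loops in different components are independent. In each component, marked by its first and last points, their law is the conformal image of a fixed law which depends only on $r$ and on the side of $\gamma_r$.
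\end{enumerate}
\end{theorem}
The curve is constructed in \cite{MSW17}, and the relation \eqref{eqn::w} is proved in \cite{MSW21}. Part 2 is the approximation by finite chains on which \cite{KSL} is based. Part 3 is contained in the construction of the coloured CLE by iterated boundary loop ensembles in \cite[Section 7]{MSW17}; note that, given which marks exceed $r$, the marks are independent and uniform on $[0,r]$ or on $[r,1]$.

The curve $\gamma_r$ of Theorem \ref{thm::fan} is the concatenation of these curves over all beads.

\section{Cancellation and Proof of Theorem \ref{thm::fan}}\label{sec::fan}
We work in $(\HH;0,\infty)$. For a simple curve $\gamma$ from $0$ to $\infty$ in $\ov\HH$ which avoids $(0,\infty)$, let $\psi_\gamma$ be the conformal map from $\HH$ onto the domain to the right of $\gamma$ that fixes $0$, $1$ and $\infty$. This map determines $\gamma$.

\begin{lemma}\label{lem::cancel}
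Let $\Psi,\Phi,\tilde\Phi$ be random maps of this form, with $\Psi$ independent of $\Phi$ and of $\tilde\Phi$. If $\Psi\circ\Phi$ and $\Psi\circ\tilde\Phi$ have the same law, then so do $\Phi$ and $\tilde\Phi$.
\end{lemma}
\begin{proof}
By reflection, each map extends to a univalent map of $\C\setminus(-\infty,0]$ into itself which fixes $1$. Such maps form a normal family. So, for each $n$, the $n$-th Taylor coefficient at $1$ is bounded by a deterministic constant. Write
\[\Psi(1+z)=1+\sum_{n\ge1}a_nz^n,\qquad \Phi(1+z)=1+\sum_{n\ge1}b_nz^n,\qquad \Psi\circ\Phi(1+z)=1+\sum_{n\ge1}c_nz^n.\]
The coefficients are real, $a_1>0$, and
\begin{equation}\label{eqn::compose}
c_n=a_1b_n+\sum_{j=2}^n a_j\sum_{n_1+\dots+n_j=n}b_{n_1}\cdots b_{n_j}.
\end{equation}
Give a monomial $m(b)=\prod_nb_n^{k_n}$ the level $\sum_n(n-1)k_n$. In \eqref{eqn::compose}, the first term has level $n-1$ and the others have level $n-j<n-1$. By independence,
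\[\E[m(c)]=\E\big[a_1^{\deg m}\big]\,\E[m(b)]+\sum_{m'}\lambda_{m,m'}\,\E[m'(b)].\]
The sum is finite, it runs over monomials $m'$ of smaller level, and the numbers $\lambda_{m,m'}$ depend only on the law of $\Psi$. Since $\E[a_1^{\deg m}]>0$, induction on the level shows that the laws of $\Psi$ and $\Psi\circ\Phi$ determine all joint moments of $(b_n)$. These variables are bounded, so their moments determine the law of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::fan}]
\textit{First}, we find the marginal laws. Write $w=w(r)$. By Theorem \ref{thm::msw}(1), (F1) and (F2), the triple $(\zeta^L;\gamma_r;\zeta^R)$ has law $\Fl(\kappa/2,w,\kappa-2-w,\kappa/2)$. Hence $\gamma_r$ has law $\Fl(\kappa/2+w,3\kappa/2-2-w)$, and it avoids the boundary by (F3). Moreover, given $\gamma_r$, the curves $\zeta^L$ and $\zeta^R$ are independent, and $\zeta^R$ has law $\Fl(\kappa-2-w,\kappa/2)$ in the domain to the right of $\gamma_r$.

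\smallbreak
\textit{Second}, we show that the conditional laws are conformally invariant. Let $s>r$. A chain with marks greater than $s$ has marks greater than $r$, so $\gamma_s$ is right of $\gamma_r$. Consider a component of the region between $\gamma_r$ and $\zeta^R$. A chain can enter it from another component only through a point of $\zeta^R$. So the part of $\gamma_s$ in this component is obtained from the marked loops of the component by the rule of Theorem \ref{thm::msw}(1), which commutes with conformal maps. The symmetric statement holds for $s<r$.

Combining this with Theorem \ref{thm::msw}(3) and the first step, we obtain two facts. The curve $\xi:=\psi_{\gamma_r}^{-1}(\gamma_s)$, for $s>r$, is independent of $\gamma_r$. And, given $\gamma_r$, the curves with smaller parameters are independent of those with larger parameters.

\smallbreak
\textit{Finally}, we identify the conditional laws. Let $(\tilde\gamma_r;\tilde\gamma_s)$ be flow lines with the law claimed in the theorem, and set $\tilde\xi=\psi_{\tilde\gamma_r}^{-1}(\tilde\gamma_s)$. By (F2), $\tilde\xi$ is independent of $\tilde\gamma_r$. We have
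\[\psi_{\gamma_s}=\psi_{\gamma_r}\circ\psi_\xi,\qquad \psi_{\tilde\gamma_s}=\psi_{\tilde\gamma_r}\circ\psi_{\tilde\xi}.\]
By the first step and (F1), $\gamma_r$ has the law of $\tilde\gamma_r$, and $\gamma_s$ has the law of $\tilde\gamma_s$. Lemma \ref{lem::cancel} shows that $\xi$ has the law of $\tilde\xi$. This proves the theorem for two curves. For $n$ curves, both $(\gamma_{r_i})_i$ and the flow lines are Markov chains in $i$, and their consecutive pairs have the same laws.
\end{proof}

\section{Random-Cluster Model and Proof of Proposition \ref{prop::fk}}\label{sec::fk}
From now on, $\kappa=10/3$ and $\kappa'=24/5$.

\smallbreak
\noindent\textbf{Notation.}
A discrete domain $\Omega_\delta$ is bounded by a simple cycle of $\delta\Z^2$, and $V_\delta$ is the set of vertices on or inside the cycle. Removing two edges, with midpoints $a_\delta$ and $b_\delta$, splits the cycle into arcs $A^L$ and $A^R$. We assume that they converge uniformly to the arcs of $(\Omega;a,b)$. A \emph{lattice path} is a nearest-neighbour path, whether or not its edges are open. Connectedness of vertex sets refers to lattice paths.

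Let $C$ be connected, with $A^L\subset C\subset V_\delta\setminus A^R$. Its \emph{frontier} is the dual path from $a_\delta$ to $b_\delta$ that has $C$ on its left and $V_\delta\setminus C$ on its right, and turns left whenever it has a choice. We round its corners to make it simple. A lattice path in $C$ runs along it. The \emph{hull} $\hat C$ is the set of vertices to the left of the frontier; it is increasing in $C$. For sets containing $A^R$, the definitions are symmetric. The curves $\gamma^L_\delta$ and $\gamma^R_\delta$ are the frontiers of the red and blue boundary clusters.

\subsection{Random-cluster model}
For finite sets $W\subset V\subset\delta\Z^2$, let $\phi_V^W$ be the critical random-cluster measure with $q=3$ on the graph induced by $V$, with $W$ wired. A configuration has weight $\sqrt3$ per open edge and $3$ per cluster. The free measure is $\phi_V=\phi_V^\emptyset$. Let $\LC(W,V)$ be the set of vertices joined to $W$ by open paths, including $W$ itself. We refer to \cite{Gri} for the domain Markov property, self-duality, and the FKG and Holley inequalities. They imply that $\phi_V^W$ increases with $V$ and $W$. In particular,
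\begin{equation}\label{eqn::mono}
\LC(W,V)\text{ is stochastically contained in }\LC(W',V')\quad\text{if }W\subset W',\ V\subset V'.
\end{equation}

The critical Potts model gives weight $1+\sqrt3$ to each edge with equal colours at its ends. The Edwards--Sokal coupling describes it as follows. Let $\LD$ be the event that no open path joins $A^L$ to $A^R$, and sample $\omega$ from
\[\PP_\delta:=\phi_{V_\delta}^{A^L\cup A^R}[\ \cdot\mid\LD].\]
Colour the cluster $C^L$ of $A^L$ red and the cluster $C^R$ of $A^R$ blue. Colour the other clusters independently and uniformly. The curves $\zeta^L_\delta,\zeta^R_\delta$ are the frontiers of $C^L,C^R$. By the Markov property,
\begin{equation}\label{eqn::resample}
C^L\sim\LC(A^L,V_\delta\setminus\hat C^R)\ \text{ given }C^R,\qquad C^R\sim\LC(A^R,V_\delta\setminus\hat C^L)\ \text{ given }C^L.
\end{equation}

We use the RSW estimates of \cite{DST}. Under any boundary condition, a fixed tube or annulus contains an open (or dual-open) crossing or circuit with probability bounded below. The number of interfaces crossing a fixed annulus has uniformly exponential tails. We also need the strong form \cite[Theorem 1.2]{DMT}, which holds for quads with rough boundaries. We state it for annuli; see \cite[Proposition 2.6]{KS} for the passage from quads to annuli.

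\begin{proposition}\label{prop::rsw}
There are $c,C>0$ with the following property. Let $G$ be a finite set of edges of $\delta\Z^2$ whose complement is connected in the medial lattice, and let $\delta\le r<R$. Under the critical random-cluster measure on $G$ with any boundary condition, the probability that $G$ contains an open path from $B(x,r)$ to $\partial B(x,R)$ is at most $C(r/R)^c$. The same holds for dual-open paths made of duals of edges of $G$.
\end{proposition}

\begin{theorem}\label{thm::input}\cite{OAI}.
For the critical random-cluster model with $q=3$ on $\delta\Z^2$, the following hold as $\delta\to0$.
\begin{enumerate}
\item In a bounded Jordan domain, under uniform approximation of the marked boundary, the interface with wired left arc and free right arc converges weakly to $\SLE_{24/5}$.
\item In the whole plane, the collection of all loops converges weakly to nested whole-plane $\CLE_{24/5}$, in the topology that matches macroscopic loops one-to-one as curves.
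\end{enumerate}
\end{theorem}

\subsection{Clusters that come close}
We show that large clusters which come close to each other are adjacent. Arguments of this kind go back to \cite{CN}.

\begin{lemma}\label{lem::touch}
Fix a compact set $K\subset\Omega$ and $\eps>0$. Consider the following event: any two vertices $u,v\in K$ with $|u-v|\le\theta$, whose open clusters have diameter at least $\eps$, are joined in $B(u,\eps)$ by a lattice path which visits only these two clusters. Its probability tends to $1$ as $\delta\to0$ and then $\theta\to0$. This holds under any boundary condition on $\Omega_\delta$, and also under $\PP_\delta$.
\end{lemma}
\begin{proof}
Choose finitely many squares $B$ of diameter less than $\eps/2$, with $2B\Subset\Omega$, such that the concentric squares $\frac14B$ cover $K$. A \emph{local cluster} is a cluster of the restriction of $\omega$ to $B$. Call $B$ \emph{bad} if there are two distinct local clusters $C_1,C_2$ which reach $\partial B$ and are not adjacent, although $C_2$ comes within distance $\theta$ of $C_1\cap\frac14B$. It suffices to show that a given square is unlikely to be bad.

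Fix any boundary condition on $B$. Let $N$ be the number of arcs of the loop representation in $B$ that start on $\partial B$ and meet $\frac12B$. We orient arcs with open edges on their left. At most $N+1$ local clusters join $\frac14B$ to $\partial B$, and $\E[N^2]$ is bounded.

Fix a possible value of $C_1$ and a starting point $e\in\partial B$ of an arc that does not bound $C_1$. Condition on $C_1$ being a local cluster, which reveals only edges incident to $C_1$. Explore the arc from $e$ until it first comes within distance $\theta$ of $C_1\cap\frac14B$. If this happens, join its tip to $C_1$ by a segment of length at most $\theta$ that avoids the explored arc. The arc and the segment form a crosscut of a component of $B\setminus C_1$. The region $L$ on its left is bounded by the open side of the arc, the segment, $C_1$ and $\partial B$.

Suppose that the local cluster on the left of the arc is not adjacent to $C_1$. Consider the vertices joined to the arc by open paths in $L$. The edge boundary of this set contains a dual-open path in $L$ from the segment to $\partial B$. This path crosses no edge incident to $C_1$. Away from the segment, it crosses no edge revealed by the arc either, because the revealed dual-open edges lie on the right of the arc. The revealed edges, together with those outside $B$, are connected in the medial lattice. By Proposition \ref{prop::rsw}, such a path has conditional probability $O(\theta^c)$.

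If $B$ is bad, the above situation occurs for some $(C_1,e)$: take the arc that bounds $C_2$ and separates it from $C_1$. Summing over $(C_1,e)$, the probability that $B$ is bad is $O(\theta^c)\,\E[N(N+1)]=O(\theta^c)$.

It remains to treat $\PP_\delta$. Write $\phi=\phi_{V_\delta}^{A^L\cup A^R}$, and let $\LD'\supset\LD$ be the event that no open path outside $B$ joins $A^L$ to $A^R$. Conditioning on the outside of $B$ gives $\phi[\{B\text{ bad}\}\cap\LD]\le O(\theta^c)\,\phi[\LD']$. Now $\LD'$ and a dual-open circuit in $2B\setminus B$ together imply $\LD$. Both events are decreasing, so $\phi[\LD']=O(\phi[\LD])$ by FKG and RSW.
\end{proof}

\subsection{The frontier of one cluster}
\begin{lemma}\label{lem::polygon}
Let $U$ be a Dobrushin domain bounded by a polygon with horizontal and vertical sides. Let $C_\delta$ be the cluster of its wired left arc, the right arc being free. There is a coupling with a curve $\zeta$ of law $\Fl(5/3,4/3)$ in $U$ such that, for every $\eps>0$, with probability tending to $1$:
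\begin{enumerate}
\item $C_\delta$ lies within distance $\eps$ of the region left of $\zeta$;
\item $C_\delta$ contains a lattice path which joins the two ends of the wired arc and stays within distance $\eps$ of $\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Couple the interfaces $\eta_\delta$ so that they converge almost surely to an $\SLE_{24/5}$ curve $\eta$. Let $\zeta$ be its right boundary, whose law is given by (F4). Part 1 holds because $C_\delta$ lies on the left of $\eta_\delta$.

The curve $\eta$ has no double point on $\partial U$. Indeed, at a rational time between two visits, such a point would be a specified boundary point of the remaining domain, and $\SLE_{24/5}$ does not hit a specified boundary point. By compactness, there is a random $s>0$ such that $\eta[t,t']$ has diameter less than $\eps/2$ whenever $\eta(t)$ and $\eta(t')$ are within distance $2s$ of each other and of $\partial U$.

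Since $\zeta\subset\eta$, we can choose vertices of $C_\delta$ along the left side of $\eta_\delta$ that go from one end of the wired arc to the other, stay within $o(1)$ of $\zeta$, and make steps of size $o(1)$. If two consecutive vertices are within distance $s$ of $\partial U$, join them by the open path along $\eta_\delta$. Otherwise, join them by Lemma \ref{lem::touch}. This proves part 2.
\end{proof}

\begin{lemma}\label{lem::feller}
Let $R_\delta$ be deterministic connected sets with $A^R\subset R_\delta\subset V_\delta\setminus A^L$. Suppose that their frontiers converge in the Hausdorff metric to a simple curve $\xi$ from $a$ to $b$ which meets $\partial\Omega$ only at its ends. Let $U$ be the domain left of $\xi$. Then the frontier of $C_\delta:=\LC(A^L,V_\delta\setminus\hat R_\delta)$ converges weakly, for the Hausdorff metric, to $\Fl(5/3,4/3)$ in $U$.
\end{lemma}
\begin{proof}
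By the Schoenflies theorem, there is a homeomorphism $h$ of the plane that takes the unit disc $\U$ to $U$ and the left half-circle to the left arc, and such that $h^{-1}(\ov\Omega\setminus\ov U)$ lies in the right half-plane. For small $\eps$, consider the Dobrushin domains $U^\pm=h(\U\pm\eps)$, with the marked points shifted accordingly. They have the following properties.
\begin{itemize}
\item The closure of $U^-$ avoids the closed region right of $\xi$, and the wired arc of $U^-$ avoids $\ov\Omega$.
\item The closure of $U^+$ avoids the left arc of $\Omega$, and the free arc of $U^+$ avoids $\ov U$.
\end{itemize}
These properties survive small perturbations, so we may replace $U^\pm$ by nearby polygons as in Lemma \ref{lem::polygon}. Let $C^\pm_\delta$ be the clusters of their wired arcs.

Let $O^-$ be the set of vertices of $U^-_\delta$ outside $V_\delta$. For small $\delta$, it contains the wired arc of $U^-_\delta$, and its neighbours in $V_\delta\setminus\hat R_\delta$ belong to $A^L$. So adding $O^-$ as wired vertices does not change the law of $C_\delta$. Similarly, let $O^+$ be the set of vertices of $V_\delta\setminus\hat R_\delta$ outside $U^+_\delta$. It contains $A^L$, and adding it as wired vertices does not change the law of $C^+_\delta$. By \eqref{eqn::mono}, there is a coupling in which
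\[C^-_\delta\subset O^-\cup C_\delta,\qquad C_\delta\subset O^+\cup C^+_\delta.\]

Let $Z$ be a subsequential limit of the frontiers of $C_\delta$, taken jointly with the curves $\zeta^\pm_\eps$ given by Lemma \ref{lem::polygon} for $U^\pm$. The frontier starts outside $U^-$. By the first inclusion, it cannot cross the path of Lemma \ref{lem::polygon}(2) in $C^-_\delta$. So $Z$ avoids the domain enclosed by $\zeta^-_\eps$ and the wired arc of $U^-$. By the second inclusion and Lemma \ref{lem::polygon}(1), $Z$ has no point of $U^+$ strictly right of $\zeta^+_\eps$. Also $Z\subset\ov U$.

As $\eps\to0$, both $\zeta^-_\eps$ and $\zeta^+_\eps$ converge in law to $\Fl(5/3,4/3)$ in $U$. Take a subsequential limit of the couplings and apply Lemma \ref{lem::squeeze}.
\end{proof}

\subsection{Proof of Proposition \ref{prop::fk}}
The \emph{resampling chain} has as its state a hull $S^L$ containing $A^L$. In one step, we let $S^R$ be the hull of a sample of $\LC(A^R,V_\delta\setminus S^L)$, and then replace $S^L$ by the hull of a sample of $\LC(A^L,V_\delta\setminus S^R)$. By \eqref{eqn::resample}, the law of $\hat C^L$ is stationary. We start the chain from this law.

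Move $a$ and $b$ slightly along the right arc, to points $a'$ and $b'$. This gives new arcs $\tilde A^L\supset A^L$ and $\tilde A^R\subset A^R$, and a second chain, with hulls $\tilde S^L,\tilde S^R$. Let $\nu$ and $\tilde\nu$ be the laws $\Fl(5/3,4/3,5/3)$ in $(\Omega;a,b)$ and $(\Omega;a',b')$. We start the second chain from a lattice approximation of the region left of the first curve of a sample of $\tilde\nu$.

\smallbreak
\textit{First}, the second chain is asymptotically stationary. By (F2), under $\tilde\nu$ the conditional law of each curve given the other is the limit in Lemma \ref{lem::feller}, or its mirror image. By (F3), both curves avoid the boundary. Apply that lemma, with Skorokhod's theorem, at each half-step. For every fixed $m$, the frontiers of $(\tilde S^L,\tilde S^R)$ after $m$ steps and a half converge weakly to $\tilde\nu$.

\smallbreak
\textit{Second}, the two chains become ordered. Choose three disjoint tubes $T_1,T_2,T_3$, listed from left to right. Each crosses $\Omega$ from the open boundary arc between $a$ and $a'$ to the open boundary arc between $b$ and $b'$, and extends a little outside $\Omega$. By monotonicity and RSW, each of the following has conditional probability at least some $c>0$, uniformly in small $\delta$ and in the current states.
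\begin{itemize}
\item In the update of $S^L$, a dual-open path crosses $T_1$ lengthwise. Here absent edges count as closed. Then $S^L$ stays left of $T_2$.
\item In the update of $\tilde S^R$, a dual-open path crosses $T_3$ lengthwise. Then $\tilde S^R$ avoids $T_2$.
\item Given the previous event, in the update of $\tilde S^L$ an open path crosses $T_2$ lengthwise. Its ends lie on $\tilde A^L$, so $\tilde S^L$ contains every vertex left of $T_2$.
\end{itemize}
Run the chains independently until a step ends with $S^L\subset\tilde S^L$. This happens at each step with conditional probability at least $c^3$. From then on, \eqref{eqn::mono} lets us couple the updates so that $S^R\supset\tilde S^R$ and $S^L\subset\tilde S^L$. So both inclusions hold after $m$ steps and a half, with probability at least $1-(1-c^3)^m$.

\smallbreak
\textit{Finally}, let $(Z^L;Z^R)$ be a subsequential Hausdorff limit of $(\zeta^L_\delta;\zeta^R_\delta)$. In the above couplings, let $\delta\to0$, then $m\to\infty$, then $(a',b')\to(a,b)$, extracting subsequences each time. We obtain a pair $(\zeta^L_+;\zeta^R_+)$ of law $\nu$ such that $Z^L$ is left of $\zeta^L_+$ and $Z^R$ is left of $\zeta^R_+$. Moving $a$ and $b$ along the left arc instead gives a pair of law $\nu$ with the opposite order. By Lemma \ref{lem::squeeze}, $(Z^L;Z^R)=(\zeta^L_+;\zeta^R_+)$. \qed

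\section{Potts Model and Proof of Theorem \ref{thm::potts}}\label{sec::potts}
\subsection{Clusters in a bead}
Theorem \ref{thm::input} describes the loops in the whole plane. We now extract from it what we need inside a bead.

\begin{lemma}\label{lem::bead}
Let $D$ be a bounded Jordan domain. Let $D_\delta\subset\delta\Z^2$ lie within distance $o(1)$ of $D$ and eventually contain the lattice points of any compact subset of $D$. Fix $s,\theta>0$. For small $\delta$, one can couple $\omega_\delta\sim\phi_{D_\delta}$ with a $\CLE_{24/5}$ in $D$ so that the following holds with probability at least $1-\theta$. The loops of diameter at least $s$ can be assigned distinct clusters of $\omega_\delta$, in such a way that each loop lies in the $\theta$-neighbourhood of its cluster.
\end{lemma}
\begin{proof}
It suffices to find such couplings along a subsequence of any given sequence $\delta\to0$. For a loop $\ell$, let $F(\ell)$ be the union of $\ell$ and the points it surrounds. Fix a conformal map $f:\U\to D$, extend it to a homeomorphism of the plane, and set $D^t=f((1+t)\U)$.

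\smallbreak
\textit{First}, we bound $\omega_\delta$ from both sides. In the whole-plane model, take the outermost loop around $f(0)$ contained in $D^{-\eps}$, and condition it to surround the closure of $D^{-2\eps}$. By RSW, this event has probability bounded below. Given the loop, the configuration $\omega^-_\delta$ inside it has the free measure, after exchanging primal and dual if necessary. Define $\omega^+_\delta$ in the same way from $D^{2\eps}$ and $D^{\eps}$. For small $\delta$, monotonicity gives a coupling with
\[\omega^-_\delta\le\omega_\delta\le\omega^+_\delta.\]

For all but countably many $\eps$, the selection of the two loops and the conditioning are almost surely continuous for the limit in Theorem \ref{thm::input}(2). Let $H^\pm$ be the component containing $f(0)$ in the complement of the limiting loop. By the Markov property of whole-plane CLE \cite{GMQ}, the outermost loops in $H^\pm$ form a $\CLE_{24/5}$ in $H^\pm$. Call it $\Gamma^\pm_\eps$, and pass to a subsequence along which everything converges jointly.

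Each $\ell\in\Gamma^-_\eps$ is the limit of the outer loop of a cluster of $\omega^-_\delta$. Assign to $\ell$ the cluster of $\omega_\delta$ that contains this cluster. It is in turn surrounded by an outermost loop of $\omega^+_\delta$. In the limit we obtain:
\begin{enumerate}
\item[(a)] for each $\ell\in\Gamma^-_\eps$ there is $\ell^+\in\Gamma^+_\eps$ with $F(\ell)\subset F(\ell^+)$;
\item[(b)] if two loops are assigned the same cluster for arbitrarily small $\delta$, then one loop $\ell^+$ serves for both.
\end{enumerate}

\textit{Second}, we let $\eps\to0$. The Riemann maps $f^\pm_\eps:\U\to H^\pm$, normalized at $0$ like $f$, converge locally uniformly to $f$. Pull back $\Gamma^\pm_\eps$ by $f^\pm_\eps$. Any subsequential limit is a pair $(\Gamma^-,\Gamma^+)$ of CLEs in $\U$. By local finiteness, property (a) passes to this limit, and so does the sharing of a loop $\ell^+$ by two macroscopic loops. We claim that no sharing occurs in $(\Gamma^-,\Gamma^+)$.

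For a finite family of rational open discs in $\U$, consider the event that a single set $F(\ell)$ meets them all. By (a), if it holds for $\Gamma^-$, then it holds for $\Gamma^+$. The two probabilities are equal, so the converse holds almost surely, simultaneously for all families. Suppose that $\ell,\ell'\in\Gamma^-$ and $F(\ell)\cup F(\ell')\subset F(\ell^+)$. Then every finite family of discs, each meeting $F(\ell)\cup F(\ell')$, is met by a single $F(\ell'')$ with $\ell''\in\Gamma^-$. By local finiteness, one loop $\ell''$ works for all families, so $F(\ell)\cup F(\ell')\subset F(\ell'')$. Distinct loops surround disjoint open sets, so $\ell=\ell''=\ell'$. This proves the claim.

\smallbreak
\textit{Finally}, take $f\circ(f^-_\eps)^{-1}(\Gamma^-_\eps)$ as the CLE in $D$. For small $\eps$, with high probability, each of its loops of diameter at least $s$ lies in the $\theta/2$-neighbourhood of the corresponding loop of $\Gamma^-_\eps$. Here we use that the points of a loop which lie inside the domain are dense in the loop. By (b) and the claim, with high probability the assigned clusters are distinct for small $\delta$.
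\end{proof}

\subsection{Proof of Theorem \ref{thm::potts}---Identification}
For $\kappa=10/3$, equation \eqref{eqn::w} gives $w(1/3)=1/3$ and $w(2/3)=1$. By Theorem \ref{thm::fan}, the pair $(\gamma_{1/3};\gamma_{2/3})$ has law $\Fl(2,2/3,2)$.

\begin{proposition}\label{prop::hausdorff}
The pair $(\gamma^L_\delta;\gamma^R_\delta)$ converges weakly to $(\gamma_{1/3};\gamma_{2/3})$ for the Hausdorff metric.
\end{proposition}
\begin{proof}
By Proposition \ref{prop::fk}, we may assume that $(\zeta^L_\delta;\zeta^R_\delta)$ converges almost surely to $(\zeta^L;\zeta^R)$. Fix $\eps>0$, and let $D_1,\dots,D_k$ be the beads of diameter greater than $\eps$. By (F3), their closures lie in $\Omega$.

\smallbreak
\textit{First}, we couple the clusters with the loops. Given $C^L$ and $C^R$, the configuration on $V_\delta\setminus(\hat C^L\cup\hat C^R)$ has the free measure. Reveal its clusters that meet the balls of radius $r_\delta$ around the first and last points of $D_1,\dots,D_k$. We let $r_\delta\to0$, so by RSW these clusters have diameter $o(1)$ in probability. The remaining configuration again has the free measure.

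If $r_\delta\to0$ slowly enough, the components of the remaining graph that contain the bulks of $D_1,\dots,D_k$ are distinct, and they satisfy the hypothesis of Lemma \ref{lem::bead}. The configurations in them are independent. So we can apply that lemma conditionally, with independent CLEs and with parameters $s,\theta$ to be chosen.

Call a loop red, green or blue according as its mark lies in the first, second or last third of $[0,1]$. Give each assigned cluster the colour of its loop. Colour the other clusters, apart from $C^L$ and $C^R$, independently and uniformly. Since the assigned clusters are distinct, the result is a sample of the Potts model.

\smallbreak
\textit{Second}, we build monochromatic lattice paths. Apply Theorem \ref{thm::msw}(2) in $D_1,\dots,D_k$, and follow $\zeta^L$ elsewhere. This gives a path $P$ from $a$ to $b$, within distance $\eps$ of $\gamma_{1/3}$, which lies in the union of $\zeta^L$ and finitely many red loops. It coincides with $\zeta^L$ near $a$ and $b$. There is a similar path in the union of $\zeta^R$ and finitely many non-red loops, and there are two more such paths for $\gamma_{2/3}$. Choose $s$ so that, with probability at least $1-\eps$, all loops used by these four paths have diameter at least $s$.

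With high probability, every point of $P$ is then within distance $\theta$ of $C^L$ or of a red open cluster of diameter at least $s/2$. Outside small neighbourhoods of $a$ and $b$, pick vertices of these clusters along $P$, with steps at most $3\theta$. If $\theta$ is small enough, Lemma \ref{lem::touch} joins consecutive vertices by red lattice paths of diameter less than $\eps$, with high probability. Near $a$ and $b$, use the initial and final parts of the lattice path of $C^L$ along $\zeta^L_\delta$.

We obtain a red lattice path between the two ends of $A^L$, within distance $3\eps$ of $\gamma_{1/3}$. In the same way, there is a non-red lattice path between the two ends of $A^R$, within distance $3\eps$ of $\gamma_{1/3}$.

\smallbreak
\textit{Finally}, $\gamma^L_\delta$ crosses neither of these paths, so it runs between them. For any $t>0$, the points at distance at least $t$ from the simple curve $\gamma_{1/3}$ are joined to one of the two arcs by paths that stay uniformly away from $\gamma_{1/3}$. For small $\eps$, such points do not lie between the two lattice paths. Thus, in probability, as $\delta\to0$ and then $\eps\to0$, the curve $\gamma^L_\delta$ is contained in any neighbourhood of $\gamma_{1/3}$. As it joins $a_\delta$ to $b_\delta$, it is close to $\gamma_{1/3}$ in the Hausdorff metric. In the same coupling, the blue and non-blue paths trap $\gamma^R_\delta$ near $\gamma_{2/3}$.
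\end{proof}

\subsection{Proof of Theorem \ref{thm::potts}---Convergence of curves}
We check the criterion of Kemppainen and Smirnov \cite{KS}. Stop $\gamma^L_\delta$ at a stopping time, and take an annulus $B(x,R)\setminus B(x,r)$ whose inner circle meets the boundary of the slit domain. A component of the intersection of the annulus with the slit domain is \emph{avoidable} if it does not separate the tip from $b_\delta$.

\begin{lemma}\label{lem::ks}
There is $M$ such that, whenever $R\ge Mr$, the conditional probability that $\gamma^L_\delta$ crosses the annulus inside an avoidable component is at most $1/2$.
\end{lemma}
\begin{proof}
As usual for lattice curves, we may assume $r\ge\delta$. The exploration reveals only that the vertices along its left side are red and that those along its right side are not red. Together with the boundary condition, this puts a red constraint on the left boundary of the slit domain, and a non-red constraint on its right boundary. The conditional weight of $\omega$ is
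\[(\sqrt3)^{|\omega|}\prod_{C}n(C),\]
where $|\omega|$ is the number of open edges and $n(C)\in\{0,1,2,3\}$ is the number of colours allowed for the cluster $C$. Merging two clusters multiplies the product by $n(C\cup C')/(n(C)n(C'))$. This factor is at most $1$, and it equals $1/3$ if one of the clusters is unconstrained. It is at least $1/3$, unless one cluster has a red constraint and the other has a non-red constraint.

An avoidable component touches only one of the two boundary arcs of the slit domain. Let $G$ be the set of edges in the avoidable components, leaving out the boundary edges of $\Omega_\delta$ and the edges between consecutive red vertices along the explored curve. The curve cannot cross the omitted edges, and the complement of $G$ is connected in the medial lattice. Condition on all edges outside $G$.

By Holley's inequality, the configuration in $G$ is dominated by the random-cluster measure on $G$ with wired boundary condition. Split the annulus into three concentric annuli of equal modulus. Reveal the open clusters in $G$ of the vertices along the inner and outer circles. By Proposition \ref{prop::rsw}, they reach the middle annulus with probability $O((r/R)^{c/3})$.

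Suppose they do not. An unrevealed edge cannot merge a red constraint with a non-red one, because the clusters of its end points can leave their component only through vertices with constraints of a single type. By Holley's inequality again, the configuration on the edges of $G$ in the middle annulus dominates the free measure. So these edges contain a dual-open crossing of the middle annulus with probability $O((r/R)^{c/3})$. Every edge crossed by $\gamma^L_\delta$ has different colours at its ends, hence is closed. A crossing by the curve would therefore give such a dual-open crossing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::potts}]
Lemma \ref{lem::ks} is Condition G2 of \cite{KS}, and it holds for $\gamma^R_\delta$ by symmetry. By \cite[Theorem 1.5 and Corollary 1.7]{KS} and Rad\'o's theorem, the pairs $(\gamma^L_\delta;\gamma^R_\delta)$ are tight for the uniform metric, and each curve of a subsequential limit generates a strictly increasing Loewner chain. By Proposition \ref{prop::hausdorff}, the two traces have law $\Fl(2,2/3,2)$, so each is a simple arc. A curve that moves on a simple arc and has strictly increasing hulls traverses the arc monotonically. So every subsequential limit has law $\Fl(2,2/3,2)$ as a pair of curves. The marginal and conditional laws follow from (F1) and (F2).
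\end{proof}

\begin{proof}[Proof of Corollary \ref{cor::dim}]
The middle gap has weight $2/3<\kappa/2$, and the two curves avoid the boundary. Formula \eqref{eqn::dim} with $\kappa=10/3$ and $\rho=-4/3$ gives $2-\frac{3}{20}\cdot\frac73\cdot3=\frac{19}{20}$.
\end{proof}

\end{document}
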